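\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\bq}{{\bf q}}
\newcommand{\bk}{{\bf k}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Li}{{\rm Li}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setlength{\parskip}{0.2cm}

\begin{center}
{\Large \bf Threshold and high-energy corrections to forward rapidity distributions of $Z$ and $W^\pm$ bosons beyond N${}^3$LO}

\vspace{20pt}
{\bf ABSTRACT}
\end{center}
A forward $Z$ or $W^\pm$ boson is made from one parton near threshold and one with a very small momentum fraction. We resum the two kinds of logarithms together. The threshold enhanced terms of the rapidity distribution, those singular at $z_1=1$, are known for all $z_2$ through N${}^3$LO. We find their leading behaviour at small $z_2$ in closed form, in the $\overline{\rm MS}$ scheme, to all orders in the strong coupling. At N${}^4$LO this gives the coefficient of $\delta(1-z_1)\ln^2z_2/z_2$, which renormalisation group invariance does not fix. We also obtain the coefficient of $\ln^{n-2}z_2/z_2$ at every order $n$ with its exact dependence on $z_1$. The same calculation reproduces the known inclusive high-energy resummation and the leading small-$z$ term of the three-loop $N$-jettiness quark beam function.

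\vspace{20pt}

Perturbative Quantum Chromodynamics (QCD) now describes the Drell-Yan (DY) process more accurately than almost any other reaction at the Large Hadron Collider (LHC). The rapidity distributions of $Z$ and $W^\pm$ bosons are among the main constraints on parton distribution functions (PDFs). The forward region is especially useful because it probes both ends of the range of momentum fractions. A $Z$ boson produced at $\sqrt S=14$ TeV with rapidity $y=4.5$ requires fractions of about $0.6$ and $7\times10^{-5}$.

These distributions were computed to next-to-next-to-leading order (N${}^2$LO) in \cite{ADMP}. Ravindran and Smith \cite{RS}, using the method of \cite{RSN}, predicted part of the N${}^3$LO soft-plus-virtual (sv) corrections, which dominate when both partonic scaling variables $z_1$ and $z_2$ tend to one. The N${}^3$LO sv terms were completed in \cite{AMRR}, their resummation was studied in \cite{BDDR}, and full N${}^3$LO predictions were later obtained numerically \cite{Chen}. Lustermans, Michel and Tackmann \cite{LMT} showed that the cross section already factorises when $z_1\to1$ at arbitrary $z_2$ (see also \cite{MV,DFRT}). This limit contains the sv terms and also the quark-gluon channel. It is governed by the rapidity beam function, which Devoto, Mistlberger and Vita \cite{DMV} have recently computed to three loops.

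The results of \cite{LMT,MV,DMV} allow the logarithms of $1-z_1$ to be resummed, but they treat the dependence on $z_2$ at fixed order. At order $n$ in the coupling the beam function contains terms $\ln^{n-2}z_2/z_2$. Forward production is sensitive to small $z_2$, so these terms should be resummed as well. Evolution equations in the factorisation scale cannot do this, since the terms are present in the boundary condition.

The tool for such logarithms is high-energy factorisation \cite{CCH,CH}. Marzani and Ball \cite{MB} applied it to the rapidity-integrated DY cross section. Caola, Forte and Marzani \cite{CFM} extended it to rapidity distributions and applied it to Higgs production. Threshold and high-energy resummations were added together for the inclusive Higgs cross section in \cite{BM}, where they act in separate regions of the partonic variable. The idea of resumming high-energy logarithms inside the collinear coefficient of a Sudakov-resummed cross section is taken from Marzani's work on transverse momentum distributions \cite{Marzani}. In this paper we carry it out for the threshold resummation of $Z$ and $W^\pm$ rapidity distributions. We assume the two factorisation theorems, eqns.~(\ref{gen}) and (\ref{kt}) below, and the known tree-level amplitude with an off-shell gluon. The new results are eqns.~(\ref{main1})--(\ref{hbar}), (\ref{hz}) and (\ref{c4}), and their consequences.

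Consider a boson $J=Z,W^\pm$ of invariant mass $Q$. Fix a Born channel in which a quark $q$ from hadron $P_1$ annihilates an antiquark $\bar q'$ from hadron $P_2$. The other Born channels are treated in the same way and added. In the normalisation of \cite{RS},
\begin{align}
\frac{d^2\sigma^J}{dQ^2dy}&=\sigma^J_{\rm Born}\,W(x_1^0,x_2^0,Q^2)\,,\qquad x^0_{1,2}=\frac{Q}{\sqrt S}\,e^{\pm y}\,,\nonumber\\
W&=\sum_{a,b}\int_{x_1^0}^1\frac{dz_1}{z_1}\int_{x_2^0}^1\frac{dz_2}{z_2}\,
f^{P_1}_a\Big(\frac{x_1^0}{z_1},\mu^2\Big)f^{P_2}_b\Big(\frac{x_2^0}{z_2},\mu^2\Big)\Delta_{ab}(z_1,z_2)\,.
\label{W}
\end{align}
We set the renormalisation and factorisation scales equal to $\mu$ and expand $\Delta_{ab}=\sum_na_s^n\Delta_{ab}^{(n)}$, with $a_s=\alpha_s/4\pi$ and $\Delta^{(0)}_{q\bar q'}=\delta(1-z_1)\delta(1-z_2)$. Mellin moments are taken with the weight $z_1^{N_1-1}z_2^{N_2-1}$, and we write $N_2=1+\omega$. A pole $1/\omega^m$ then corresponds to $\ln^{m-1}(1/z_2)/[(m-1)!\,z_2]$. The threshold distributions are $\cD_k=[\ln^k(1-z_1)/(1-z_1)]_+$.

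The first theorem \cite{LMT,MV} states that the terms in $\delta(1-z_1)$ and $\cD_k$ occur only for $a=q$ and are given by
\begin{equation}
\Delta_{qb}(z_1,z_2)=H(Q^2,\mu^2)\,Q^2\,{\cal I}_b(\tilde t,z_2,\mu^2)\,,\qquad \tilde t=Q^2(1-z_1)\,.
\label{gen}
\end{equation}
Here $H=1+O(a_s)$ is the squared form factor with its infrared poles subtracted. The ${\cal I}_b$ are the matching kernels of the rapidity beam function, and they depend on $Q$ and $z_1$ only through $\tilde t$. Moments in $z_1$ therefore depend on the scale
\begin{equation}
\mu_N^2=Q^2/\bar N_1\,,\qquad \bar N_1=N_1e^{\gamma_E}\,.
\end{equation}
The logarithmic derivative of the moments of $\sum_b{\cal I}_b\otimes f_b$ with respect to $\mu^2$ is $A^q\ln(\mu^2/\mu_N^2)+B^q+f^q$. The cusp, virtual and soft anomalous dimensions $A^q$, $B^q$ and $f^q$ are those of \cite{RS}, with $A^q=4C_Fa_s+\dots$, $B^q=3C_Fa_s+\dots$ and $f^q=O(a_s^2)$. Integrating from $\mu_N$ to $Q$ gives the usual resummed form, valid up to powers of $1/N_1$:
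\begin{align}
W(N_1,N_2)={}&H(Q^2,Q^2)\,f^{P_1}_q(N_1,Q^2)\,
\exp\bigg\{\int_{\mu_N^2}^{Q^2}\frac{d\mu^2}{\mu^2}\Big[A^q\ln\frac{\mu^2}{\mu_N^2}+B^q+f^q\Big]\bigg\}\nonumber\\
&\times\sum_bK_b\big(\omega,a_s(\mu_N^2)\big)\,f_b^{P_2}(N_2,\mu_N^2)\,.
\label{master}
\end{align}
The $K_b$ are the moments of $Q^2{\cal I}_b$ at $\mu=\mu_N$. Their perturbative coefficients do not depend on $N_1$, and they are known to three loops \cite{DMV}. The high-energy logarithms in the evolution of $f_b^{P_2}$ are also known \cite{CH,BFS}. A joint resummation therefore requires the leading poles of the $K_b$ at $\omega=0$ to all orders.

These poles are of order $a_s(a_s/\omega)^n$, and the sign $\simeq$ will denote equality of such terms. We use the abbreviations
\begin{equation}
\bar a=\frac{4C_Aa_s}{\omega}\,,\qquad \cN=\frac43T_Fa_s\,,\qquad T_F=\frac12\,.
\end{equation}
Three universal functions enter \cite{CH}. The gluon anomalous dimension $\gamma$ solves $\bar a\chi(\gamma)=1$, where $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. The $\overline{\rm MS}$ normalisation factor is
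\begin{equation}
R=\left[\frac{\Gamma(1-\gamma)\,\chi(\gamma)}{-\gamma\,\Gamma(1+\gamma)\,\chi'(\gamma)}\right]^{1/2}
\exp\left\{\gamma\psi(1)+\int_0^\gamma d\gamma'\,\frac{\psi'(1)-\psi'(1-\gamma')}{\chi(\gamma')}\right\}.
\end{equation}
The anomalous dimension for a gluon to produce one species of quark is $\gamma_{qg}\simeq\cN\bar\gamma_{qg}$; an all-order expression for it is given in \cite{BFS}. We need the expansions
\begin{align}
\gamma&=\bar a+2\zeta_3\bar a^4+O(\bar a^6)\,,\qquad
R=1+\tfrac83\zeta_3\bar a^3-\tfrac34\zeta_4\bar a^4+\dots\,,\nonumber\\
\bar\gamma_{qg}&=1+\tfrac53\bar a+\tfrac{14}9\bar a^2+\Big(\tfrac{82}{81}+2\zeta_3\Big)\bar a^3+\Big(\tfrac{122}{243}+\tfrac{25}6\zeta_3\Big)\bar a^4+\dots\,.
\label{univ}
\end{align}

We shall show that, for all $z_1$,
\begin{equation}
\Delta_{qg}(z_1,\omega)\simeq\cN\left[R\,\Big(\frac{Q^2}{\mu^2}\Big)^{\gamma}h(z_1,\gamma)-\frac{\bar\gamma_{qg}}{\gamma}\,\delta(1-z_1)\right],
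\label{main1}
\end{equation}
where $h(z_1,\gamma)$ is the single integral in eqn.~(\ref{hz}). Near threshold it behaves as $(1-z_1)^{\gamma-1}\bar h(\gamma)$, and the missing ingredient of eqn.~(\ref{master}) is
\begin{equation}
K_g\simeq\frac{\cN}{\gamma}\Big[e^{\gamma_E\gamma}\,\Gamma(1+\gamma)\,R\,\bar h(\gamma)-\bar\gamma_{qg}\Big]\,,
\label{main2}
\end{equation}
with
\begin{align}
\bar h(\gamma)&=\frac32\,2^\gamma\,\gamma\,\Gamma(1-\gamma)\sum_{n=0}^\infty\frac{(-1)^n\,n!\,p(n)}{(n+\gamma)\,\Gamma(n+4-\gamma)}\,,\nonumber\\
p(n)&=(1-\gamma)n^2+(3-\gamma-\gamma^2)n+4-3\gamma\,.
\label{hbar}
\end{align}
When $b$ is any light quark or antiquark, the leading poles of $\Delta_{qb}$ and $K_b$ are $C_F/C_A$ times those of $\Delta_{qg}$ and $K_g$. This is the colour-charge relation of \cite{CH,MB}. It is a property of the gluon ladder, so it holds at fixed $z_1$. Diagrams in which a $Z$ boson couples to a closed quark loop carry at least one more power of $a_s$ for a given power of $1/\omega$ \cite{MB}. The results are thus the same for $Z$ and $W^\pm$.

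To derive these formulae we start from the second theorem \cite{CH,CFM}. For $z_1<1$ the process $q+g^*\to J+q'$ has no collinear divergence, and
\begin{equation}
\Delta_{qg}(z_1,\omega)\simeq\gamma R\int\frac{d^2\bk}{\pi\bk^2}\Big(\frac{\bk^2}{\mu^2}\Big)^{\gamma}\,\Sigma(z_1,\bk)\,.
\label{kt}
\end{equation}
Here $\Sigma$ is the tree-level cross section for a gluon with transverse momentum $\bk$, integrated over the longitudinal momentum of that gluon. Let the boson have transverse momentum $\bq$ and carry the fraction $z$ of the light-cone momentum of the incoming quark. At fixed $Q$ and $y$ this means $z_1=zQ/\sqrt{Q^2+\bq^2}$. The amplitudes for transverse and longitudinal bosons \cite{dipole}, in the form of eqns.~(3.12) and (3.13) of \cite{MSS}, give
\begin{align}
\Sigma(z_1,\bk)={}&\frac32\,\cN\int_0^1dz\int\frac{d^2\bq}{\pi}\,\delta\bigg(z_1-\frac{zQ}{\sqrt{Q^2+\bq^2}}\bigg)\frac{Q^2}{z\,\bk^2}\nonumber\\
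&\times\Big\{\big[1+(1-z)^2\big]\big|\Psi(\bq)-\Psi(\bq-z\bk)\big|^2\nonumber\\
&\qquad+2(1-z)^2Q^2\big[\phi(\bq)-\phi(\bq-z\bk)\big]^2\Big\}\,,
\label{Sigma}
\end{align}
where $\phi(\bq)=1/(\bq^2+t)$, $\Psi(\bq)=\bq\,\phi(\bq)$ and $t=(1-z)Q^2$. The normalisation is verified below against the on-shell cross section.

The $\bk$ integrals in eqn.~(\ref{kt}) were expressed through hypergeometric functions in \cite{MSS}. We need them in terms of a single Legendre function, which we obtain as follows. Put $\alpha=2-\gamma$ and $r=\bq^2/t$, and define
\begin{equation}
\langle X\rangle=\int\frac{d^2\bk}{\pi}\,(\bk^2)^{-\alpha}X(\bq-\bk)\,,\qquad 1<\gamma<\tfrac32\,.
\end{equation}
One Feynman parameter gives
\begin{equation}
\langle\phi\rangle=\int_0^1d\xi\,\frac{\xi^{\alpha-1}(1-\xi)^{-\alpha}}{(t+\xi\bq^2)^{\alpha}}=C\,t^{-\alpha}F(r)\,,
\end{equation}
with $F(r)={}_2F_1(\alpha,\alpha;1;-r)$ and $C=-\pi/\sin\pi\gamma$. The other integrals follow from $\phi^2=-\partial\phi/\partial t$ and $\nabla\cdot\Psi=2t\phi^2$:
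\begin{align}
\langle\phi^2\rangle&=C\,t^{-\alpha-1}(\alpha F+rF')\,,\nonumber\\
\bq\cdot\langle\Psi\rangle&=C\,t^{1-\alpha}\int_0^rdr\,(\alpha F+rF')=C\,t^{1-\alpha}\,\frac{r\,[(1+r)F'+\alpha F]}{1-\alpha}\,.
\end{align}
The last step uses the hypergeometric equation $r(1+r)F''+[1+(2\alpha+1)r]F'+\alpha^2F=0$.

Now take $X(\bq-\bk)=|\Psi(\bq-\bk)|^2-2\Psi(\bq)\cdot\Psi(\bq-\bk)$ and use $|\Psi|^2=\phi-t\phi^2$. Continuing $\langle X\rangle$ to $0<\gamma<1$ subtracts from $X$ its value at $\bk=0$, which is $-|\Psi(\bq)|^2$. This completes the square in eqn.~(\ref{Sigma}). The longitudinal term works in the same way. Introduce
\begin{equation}
D=\bq^2+t\,,\qquad u=t/D\,,\qquad P(u)=P_{1-\gamma}(2u-1)\,.
\end{equation}
Pfaff's transformation gives $F=u^\alpha P$, and hence $rF'=-u^\alpha(1-u)(\alpha P+uP')$, where $P'=dP/du$. We find
\begin{align}
\gamma\int\frac{d^2\bk}{\pi}(\bk^2)^{\gamma-2}\big|\Psi(\bq)-\Psi(\bq-\bk)\big|^2&=D^{\gamma-2}\kappa_T(u)\,,\nonumber\\
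\gamma\,t\int\frac{d^2\bk}{\pi}(\bk^2)^{\gamma-2}\big[\phi(\bq)-\phi(\bq-\bk)\big]^2&=D^{\gamma-2}\kappa_L(u)\,,
\label{kint}
\end{align}
with
\begin{align}
\kappa_T&=\frac{\pi\gamma}{\sin\pi\gamma}\Big[\big((2-\gamma)u-1\big)P+\frac{1+\gamma}{1-\gamma}\,u(1-u)P'\Big]\,,\nonumber\\
\kappa_L&=\frac{\pi\gamma}{\sin\pi\gamma}\Big[\gamma uP+u(1-u)P'\Big]\,.
\label{kappa}
\end{align}
Both functions are analytic at $\gamma=0$ and at most logarithmic at $u=0$.

Rescaling $\bk\to\bk/z$ in eqn.~(\ref{kt}) produces a factor $z^{2-2\gamma}$. We then trade $z$ and $\bq^2$ for $u$ and $v=D/Q^2$, so that $z=1-uv$, $\bq^2=(1-u)vQ^2$ and $dz\,d\bq^2=Q^2v\,du\,dv$. The result is the first term of eqn.~(\ref{main1}), with
\begin{align}
h(z_1,\gamma)={}&\frac32\int_0^1du\int_0^{1/u}dv\;v^{\gamma-1}z^{1-2\gamma}\Big[(1+u^2v^2)\kappa_T+2uv\,\kappa_L\Big]\nonumber\\
&\times\delta\bigg(z_1-\frac{1-uv}{\sqrt{1+(1-u)v}}\bigg)\,.
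\label{huv}
\end{align}
The constraint is quadratic in $v$ and has exactly one root in the range of integration,
\begin{equation}
v=\frac{2(1-z_1^2)}{2u+(1-u)z_1^2+z_1\rho}\,,\qquad\rho=\sqrt{4u+(1-u)^2z_1^2}\,,
\label{root}
\end{equation}
at which $|dv/dz_1|=2z^2/(z_1^2\rho)$. With this $v$ and $z=1-uv$,
\begin{equation}
h(z_1,\gamma)=\frac{3}{z_1^2}\int_0^1\frac{du}{\rho}\;v^{\gamma-1}z^{3-2\gamma}\Big[(1+u^2v^2)\kappa_T(u)+2uv\,\kappa_L(u)\Big]\,.
\label{hz}
\end{equation}

As $z_1\to1$ we have $\rho\to1+u$ and $v\to2(1-z_1)/(1+u)$, with relative corrections of order $1-z_1$ uniformly in $u$. Therefore
\begin{align}
h(z_1,\gamma)&=(1-z_1)^{\gamma-1}\big[\bar h(\gamma)+O(1-z_1)\big]\,,\nonumber\\
\bar h(\gamma)&=\frac32\int_0^1du\,\Big(\frac{2}{1+u}\Big)^{\gamma}\kappa_T(u)\,.
\label{lim}
\end{align}
To evaluate the integral we use the standard Legendre moment
\begin{equation}
m(s)=\int_0^1du\,u^sP=\frac{\Gamma(s+1)^2}{\Gamma(s+3-\gamma)\,\Gamma(s+\gamma)}\,,\qquad s>-1\,.
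\end{equation}
Integration by parts gives $\int_0^1du\,u^{s+1}(1-u)P'=(s+2)m(s+1)-(s+1)m(s)$. Inserting both in eqn.~(\ref{kappa}) we obtain
\begin{equation}
\int_0^1du\,u^s\kappa_T=\frac{\pi\gamma}{\sin\pi\gamma}\,\frac{p(s)\,\Gamma(s+1)^2}{\Gamma(s+4-\gamma)\,\Gamma(s+1+\gamma)}\,,
\label{mom}
\end{equation}
with $p$ as in eqn.~(\ref{hbar}). For $0<\gamma<1$ the binomial series of $(1+u)^{-\gamma}$ alternates and has decreasing terms. Its partial sums are thus bounded on $[0,1]$, and it can be integrated term by term. This gives eqn.~(\ref{hbar}). The terms of that sum fall like $n^{\gamma-2}$, and $\bar h$ is analytic for $|\gamma|<1$.

We took $z_2\to0$ before $z_1\to1$, whereas the kernels ${\cal I}_b$ are defined by taking $z_1\to1$ first. To see that the order is immaterial, apply eqn.~(\ref{kt}) directly to ${\cal I}_g$ at $\tilde t>0$. The collinear limit that defines ${\cal I}_g$ is $z\to1$ at fixed $t$, $\bq$ and $\bk$. In this limit the longitudinal term of eqn.~(\ref{Sigma}) drops out and the transverse term has unit weight. The constraint becomes $\tilde t=t+\bq^2/2=(1+u)D/2$. Since $dt\,d\bq^2=D\,dD\,du$, eqn.~(\ref{kint}) gives
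\begin{equation}
{\cal I}_g\simeq\frac{\cN R\,\bar h(\gamma)}{\tilde t}\Big(\frac{\tilde t}{\mu^2}\Big)^{\gamma}\,,
\label{Ig}
\end{equation}
in agreement with eqn.~(\ref{lim}).

The gluons emitted from the ladder also contribute to $\tilde t$. A gluon with transverse momentum $\bk_i$ adds $\eta_i\bk_i^2$, where $\eta_i$ is the ratio of the boson's light-cone momentum along $P_2$ to the gluon's. The leading logarithms come from $\eta_i\ll1$, so this shift could matter only for $\bk_i^2\gg\tilde t$. That region is suppressed by a power, because the $\bk$ integral defining $\bar h$ converges throughout $0<\gamma<1$.

It remains to fix the term in $\delta(1-z_1)$. The $\mu$ independence of eqn.~(\ref{W}) requires
\begin{equation}
\mu^2\frac{d}{d\mu^2}\Delta_{qg}\simeq-\gamma\,\Delta_{qg}-\gamma_{qg}\,\delta(1-z_1)\,.
\end{equation}
The running of $a_s$, the evolution of the parton from $P_1$ and the higher orders of the quark channels all enter at order $a_s^2(a_s/\omega)^n$. The general solution that agrees with eqn.~(\ref{kt}) for $z_1<1$ is eqn.~(\ref{main1}) plus a term $c\,(Q^2/\mu^2)^\gamma\delta(1-z_1)$. Its integral over $1-\xi<z_1\le1$ is, for small $\xi$,
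\begin{equation}
\frac{\cN}{\gamma}\Big[R\,\bar h(\gamma)\Big(\frac{\xi Q^2}{\mu^2}\Big)^\gamma-\bar\gamma_{qg}\Big]+c\,\Big(\frac{Q^2}{\mu^2}\Big)^\gamma\,.
\end{equation}
By eqn.~(\ref{gen}), with $H=1$ at this accuracy, the result can depend on $\xi$ and $Q^2/\mu^2$ only through their product. Hence $c=0$, which establishes eqn.~(\ref{main1}). The moment of $(1-z_1)^{\gamma-1}$ at large $N_1$ is $\Gamma(\gamma)N_1^{-\gamma}$, and setting $\mu=\mu_N$ gives eqn.~(\ref{main2}).

For explicit predictions we expand $\bar h$ in powers of $\gamma$. Let $w_n=n!/(1-\gamma)_n$, $y_j=n+j-\gamma$ and $d_j=j-2\gamma$. The summand of eqn.~(\ref{hbar}), multiplied by $\Gamma(1-\gamma)$, is $(-1)^nw_n$ times
\begin{align}
\frac{p(n)}{(n+\gamma)y_1y_2y_3}={}&\frac{1-\gamma}{y_1y_2}+\frac{\gamma(2-\gamma)}{y_1y_2y_3}\nonumber\\
&+\frac{2(1-\gamma)(2-\gamma)}{d_3}\bigg[\frac1{d_1d_2}\Big(\frac1{n+\gamma}-\frac1{y_1}\Big)-\frac1{d_2y_1y_2}-\frac1{y_1y_2y_3}\bigg]\,.
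\end{align}
We therefore define, for $j=1,2,3$,
\begin{align}
\Omega_0&=\sum_{n=0}^\infty(-1)^nw_n\frac{\gamma}{n+\gamma}\,,\nonumber\\
\Omega_j&=\sum_{n=0}^\infty\frac{(-1)^nw_n}{y_1\cdots y_j}=\frac1{(1-\gamma)_{j-1}}\int_0^1d\xi\,\frac{(1-\xi)^{j-1-\gamma}}{1+\xi}\,.
\end{align}
The integral representation shows that $(1-\gamma)\Omega_2=2\Omega_1-1/(1-\gamma)$ and $(2-\gamma)\Omega_3=2\Omega_2-1/[(1-\gamma)(2-\gamma)]$. Only two sums are left:
\begin{align}
\bar h=\frac{3\cdot2^{\gamma-1}}{3-2\gamma}\bigg[&\frac{2-\gamma}{1-2\gamma}\,(\Omega_0-\gamma\Omega_1)-\frac{2\gamma(3-6\gamma+2\gamma^2)}{1-\gamma}\,\Omega_1\nonumber\\
&+\frac{\gamma(4-9\gamma+4\gamma^2)}{(1-\gamma)^2}\bigg]\,.
\label{red}
\end{align}
The expansion of $\Omega_1$ is $\sum_{k\ge0}\gamma^k\Li_{k+1}(1/2)$. The coefficient of $\gamma^k$ in $w_n$ is the harmonic sum $S_{1,\dots,1}(n)$ with $k$ indices, so that
\begin{equation}
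\Omega_0=1+\sum_{k,m\ge0}(-1)^m\gamma^{k+m+1}\,S_{-(m+1),\{1\}_k}(\infty)\,.
\end{equation}
With $l=\ln2$ and $a_4=\Li_4(1/2)$, the required values at infinity are \cite{sums}
\begin{align}
S_{-1,\{1\}_k}&=-\Li_{k+1}(1/2)\,,\qquad S_{-m}=-(1-2^{1-m})\zeta_m\,,\qquad S_{-2,1}=-\tfrac58\zeta_3\,,\nonumber\\
S_{-3,1}&=2a_4-\tfrac{11}4\zeta_4+\tfrac74\zeta_3l-\tfrac12\zeta_2l^2+\tfrac1{12}l^4\,,\nonumber\\
S_{-2,1,1}&=-a_4+\tfrac5{16}\zeta_4-\tfrac78\zeta_3l+\tfrac14\zeta_2l^2-\tfrac1{24}l^4\,.
\end{align}
Using $\Li_2(1/2)=(\zeta_2-l^2)/2$ and $\Li_3(1/2)=\frac78\zeta_3-\frac12\zeta_2l+\frac16l^3$, they give
\begin{align}
2^\gamma\Omega_0={}&1+\Big(\tfrac12\zeta_2l-\zeta_3\Big)\gamma^3+\Big(2a_4-\tfrac{35}{16}\zeta_4+\tfrac{13}8\zeta_3l-\tfrac14\zeta_2l^2+\tfrac1{12}l^4\Big)\gamma^4+\dots\,,\nonumber\\
2^\gamma\Omega_1={}&l+\tfrac12(\zeta_2+l^2)\gamma+\Big(\tfrac78\zeta_3+\tfrac16l^3\Big)\gamma^2\nonumber\\
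&+\Big(a_4+\tfrac78\zeta_3l-\tfrac14\zeta_2l^2+\tfrac1{12}l^4\Big)\gamma^3+\dots\,.
\end{align}
Writing $\bar h=1+\sum_{n\ge1}h_n\gamma^n$, we find from eqn.~(\ref{red})
\begin{align}
h_1={}&\tfrac{25}6-4l\,,\nonumber\\
h_2={}&\tfrac{95}{18}+\tfrac56l-2l^2-2\zeta_2\,,\nonumber\\
h_3={}&\tfrac{230}{27}-\tfrac{35}{18}l+\tfrac5{12}l^2-\tfrac23l^3-\tfrac7{12}\zeta_2+\tfrac12\zeta_2l-\tfrac92\zeta_3\,,\nonumber\\
h_4={}&\tfrac{2621}{162}-\tfrac{197}{27}l-\tfrac{35}{36}l^2+\tfrac5{36}l^3-\tfrac14l^4-\tfrac{25}{18}\zeta_2+\tfrac{13}{12}\zeta_2l+\tfrac34\zeta_2l^2\nonumber\\
&-\tfrac{51}{16}\zeta_3-\tfrac{15}8\zeta_3l-\tfrac{35}{16}\zeta_4-2a_4\,.
\end{align}
Their values are $1.394$, $1.605$, $1.350$ and $1.390$.

We now give the threshold enhanced terms at $\mu=Q$. They follow from eqns.~(\ref{main1}) and (\ref{lim}) and the identity
\begin{equation}
(1-z_1)^{\gamma-1}=\frac1\gamma\,\delta(1-z_1)+\sum_{k\ge0}\frac{\gamma^k}{k!}\,\cD_k\,.
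\end{equation}
The coefficient of $\delta(1-z_1)$ is $\cN(R\bar h-\bar\gamma_{qg})/\gamma=\cN\sum_{n\ge1}c_n\bar a^{\,n-1}$. With eqn.~(\ref{univ}),
\begin{align}
c_1&=h_1-\tfrac53\,,\qquad c_2=h_2-\tfrac{14}9\,,\qquad c_3=h_3-\tfrac{82}{81}+\tfrac23\zeta_3\,,\nonumber\\
c_4&=h_4+\tfrac83\zeta_3h_1-\tfrac{122}{243}-\tfrac56\zeta_3-\tfrac34\zeta_4\,.
\label{cn}
\end{align}
The leading terms as $z_2\to0$ at N${}^2$LO, N${}^3$LO and N${}^4$LO are
\begin{align}
\Delta^{(2)}_{qg}\to{}&\frac{16}3T_FC_A\,\frac1{z_2}\Big[\cD_1+h_1\cD_0+c_2\,\delta(1-z_1)\Big]\,,\nonumber\\
\Delta^{(3)}_{qg}\to{}&-\frac{64}3T_FC_A^2\,\frac{\ln z_2}{z_2}\Big[\tfrac12\cD_2+h_1\cD_1+h_2\cD_0+c_3\,\delta(1-z_1)\Big]\,,\nonumber\\
\Delta^{(4)}_{qg}\to{}&\frac{128}3T_FC_A^3\,\frac{\ln^2z_2}{z_2}\Big[\tfrac16\cD_3+\tfrac12h_1\cD_2+h_2\cD_1\nonumber\\
&\hspace{3.2cm}+\big(h_3+\tfrac83\zeta_3\big)\cD_0+c_4\,\delta(1-z_1)\Big]\,.
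\label{orders}
\end{align}
The plus distributions at N${}^4$LO could also be derived from the three-loop kernels and the evolution equations. The constant cannot. It is
\begin{align}
c_4={}&\tfrac{7619}{486}-\tfrac{197}{27}l-\tfrac{35}{36}l^2+\tfrac5{36}l^3-\tfrac14l^4-\tfrac{25}{18}\zeta_2+\tfrac{13}{12}\zeta_2l+\tfrac34\zeta_2l^2\nonumber\\
&+\tfrac{1021}{144}\zeta_3-\tfrac{301}{24}\zeta_3l-\tfrac{47}{16}\zeta_4-2a_4\,.
\label{c4}
\end{align}
The values of $c_1,\dots,c_4$ are $-0.273$, $0.049$, $1.139$ and $3.543$. The N${}^2$LO coefficient is small because $h_2$ nearly cancels against $14/9$, so it is a poor guide to the higher orders. The terms that are integrable at $z_1=1$ follow at each order by expanding eqn.~(\ref{hz}) under the integral sign. They are not contained in eqn.~(\ref{gen}), even at N${}^3$LO.

In moment space we write eqn.~(\ref{main2}) as $K_g\simeq\cN\sum_nk_n\bar a^{\,n-1}$. The first new coefficient is
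\begin{equation}
k_4=c_4+\tfrac12\zeta_2h_2-\tfrac13\zeta_3h_1+\tfrac9{16}\zeta_4\approx4.913\,.
\end{equation}
The jointly resummed distribution is eqn.~(\ref{master}) with
\begin{equation}
K_b=K_b^{\rm N^3LO}+\frac{C_b}{C_A}\,\cN\sum_{n\ge4}k_n\bar a^{\,n-1}\,,
\label{match}
\end{equation}
where $C_b=C_A$ for a gluon and $C_b=C_F$ for each quark and antiquark. The first term is taken from \cite{DMV}, the coupling is $a_s(\mu_N^2)$, and the PDFs of $P_2$ are evolved with high-energy resummed kernels. The terms omitted from $K_b$ are $a_s^n/\omega^m$ with $n\ge4$ and $m\le n-2$. Since $\mu_N<Q$, the high-energy series is governed by a larger coupling near threshold than in the inclusive cross section.

We can state precisely which mixed logarithms this determines in the channels $b\ne\bar q'$ at $\mu=Q$. Assign to a term $a_s^n\ln^k\bar N_1/\omega^m$ the number $\delta=2n-k-m$. It is additive under multiplication, and re-expanding a running coupling only increases it. The $j$-loop ingredients of eqn.~(\ref{master}) obey the following bounds:
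\begin{center}
\begin{tabular}{ll}
$A^q$: $\;\delta\ge2j-2$, & $\gamma_{gg},\gamma_{gq}$: $\;\delta\ge j-1$,\\
$B^q+f^q$: $\;\delta\ge2j-1$, & $\gamma_{qg},\gamma_{qq}$: $\;\delta\ge j$,\\
$H$: $\;\delta\ge2j$, & $K_b$: $\;\delta\ge j+1$.
\end{tabular}
\end{center}
In the right column equality holds only for the leading pole in $\omega$. Every contribution to these channels contains a quark anomalous dimension or a loop correction to some $K_b$, and so has $\delta\ge1$. The terms with $\delta\le5$ then require $A^q$ and the $K_b$ to three loops, $H$ and $B^q+f^q$ to two loops, and the splitting functions to four loops \cite{MVV,four}. Beyond these they require only the leading poles of the five-loop splitting functions, given by eqn.~(\ref{univ}) and the colour-charge relations, and the constant $k_4$. Hence, at every order in $a_s$ and for every power $1/\omega^m$, the five highest powers of $\ln\bar N_1$ are now fixed. For $m\ge3$ the count stops at four without $k_4$.

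We have tested the calculation in four ways. The first concerns the one-loop terms. At $\gamma=0$ we have $\kappa_T=1-2u(1-u)$ and $\kappa_L=2u(1-u)$. With $\hat\tau=Q^2/\hat s=zu$, the integrand of $\cN h$ in eqn.~(\ref{huv}) becomes
\begin{equation}
2T_Fa_s\,d\hat\tau\,dz\;\frac{1+(1-z)^2-2\hat\tau(z-\hat\tau)}{1-z}\,.
\end{equation}
This is the on-shell cross section for $qg\to Jq'$. Moreover the one-loop coefficient of $\delta(1-z_1)$ \cite{LMT} has the moment
\begin{equation}
2T_F\int_0^1dz_2\Big\{\big[z_2^2+(1-z_2)^2\big]\ln\frac{2(1-z_2)}{1+z_2}+2z_2(1-z_2)\Big\}=\frac43T_F\Big(\frac52-4l\Big)\,,
\end{equation}
in agreement with $c_1$.

Second, we integrate over rapidity. Since $m(-\gamma)=0$, the moments of eqn.~(\ref{kappa}) at $s=-\gamma$ are
\begin{align}
h^{(0)}(\gamma)&\equiv\frac32\int_0^1du\,u^{-\gamma}\kappa_T=\frac{3(2-\gamma)}{2(3-2\gamma)}\,\frac{\Gamma(1+\gamma)\Gamma(1-\gamma)^3}{\Gamma(2-2\gamma)}\,,\nonumber\\
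\frac32\int_0^1du\,u^{-\gamma}\kappa_L&=\frac{1-\gamma}{2-\gamma}\,h^{(0)}(\gamma)\,.
\end{align}
Returning from $v$ to $z$ in eqn.~(\ref{huv}), we get
\begin{align}
\gamma\int_0^1dz_1\,h&=\gamma\,h^{(0)}\int_0^1dz\,z^{1-2\gamma}(1-z)^{\gamma-1}\Big[1+(1-z)^2+2(1-z)\frac{1-\gamma}{2-\gamma}\Big]\nonumber\\
&=\frac{6\,\Gamma(1+\gamma)^2\,\Gamma(1-\gamma)^2}{(1-\gamma)(2-\gamma)(3-\gamma)}\,.
\end{align}
Multiplied by $\cN$, this is the inclusive impact factor of \cite{MB}, and the integral of eqn.~(\ref{main1}) is eqn.~(41) of that paper. This confirms $c=0$ to all orders, independently of eqn.~(\ref{gen}).

Third, we test eqn.~(\ref{Ig}) and the neglect of the ladder's contribution to $\tilde t$ at three loops. The $N$-jettiness beam function measures $t=uD$ in place of $\tilde t$. The same steps apply to it, with $\bar h$ replaced by
\begin{equation}
h^{(0)}=1+\tfrac{13}6\gamma+\tfrac{40}9\gamma^2+\Big(\tfrac{242}{27}-2\zeta_3\Big)\gamma^3+\dots\,.
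\end{equation}
Eqn.~(\ref{cn}) then gives $c_3=644/81-4\zeta_3/3$. The coefficient of $(\alpha_s/\pi)^3\delta(t)$ in the quark-gluon kernel should therefore behave as
\begin{equation}
C_A^2\Big(\frac{2\zeta_3}9-\frac{322}{243}\Big)\frac{\ln z}{z}\,.
\end{equation}
This is exactly the result of the direct three-loop calculation of Ebert, Mistlberger and Vita, eqn.~(B.3) of \cite{EMV}.

Fourth, the square in the first line of eqn.~(\ref{kint}) tends to $|\Psi(\bq)|^2$ at large $\bk$. At fixed $\tilde t$ this requires $\bar h$ to have a pole $1/(1-\gamma)$ with coefficient $\frac32\int_0^2d\xi\,\xi/(1+\xi/2)^2=3(2l-1)$. The series in eqn.~(\ref{hbar}) gives $3\sum_n(-1)^n/[(n+1)(n+2)]$, which is the same number. The N${}^3$LO line of eqn.~(\ref{orders}) must also be contained in the electronic files of \cite{DMV}. We have not made that comparison.

In summary, we have determined to all orders the leading small-$z_2$ terms of the $Z$ and $W^\pm$ rapidity distributions in the $\overline{\rm MS}$ scheme, with their exact dependence on $z_1$. Their threshold limit gives the leading high-energy behaviour of the quark rapidity beam function at any number of loops. Eqns.~(\ref{master}) and (\ref{match}) use it to resum the threshold and high-energy logarithms of forward production together, and eqns.~(\ref{orders}) and (\ref{c4}) give the explicit N${}^4$LO terms. The subleading powers of $\ln z_2$ in the four-loop coefficient of $\delta(1-z_1)$ remain unknown, and the numerical effect on LHC distributions has not been studied here.

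\end{document}
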